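\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\rC}{{\mathrm{C}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\ca}{\mathrm{C}^*}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Simplicity of crossed products by averaging]{Simplicity of reduced crossed products by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bray and Kennedy, and independently Boldrini, showed that the reduced crossed product of a minimal flow of a countable group is simple exactly when some point, or equivalently a generic point, has a C*-simple stabilizer. We give a short and self-contained proof. It rests on a norm inequality for elements of the group algebra with non-negative coefficients, and it uses no earlier characterization of C*-simplicity or of the simplicity of crossed products.
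\end{abstract}

\maketitle

\section{Introduction}

An action of a discrete group $G$ on a non-empty compact Hausdorff space $X$ by homeomorphisms is called a {\em $G$-flow}. It is an old problem to read off from a flow whether its reduced crossed product $\rC(X) \times_\lambda G$ is simple. The flow must be minimal, meaning that every orbit is dense. For minimal flows, topological freeness is sufficient by a theorem of Elliott \cite{Ell1980}, and it is necessary when $G$ is amenable \cite{KT1990, AS1994}.

For non-amenable groups, the problem is already interesting when $X$ is a point. It then asks whether $G$ is {\em C*-simple}, i.e.\ whether the reduced C*-algebra $\ca_\lambda(G)$ is simple. Powers \cite{Pow1975} proved this for the free group of rank two by averaging over conjugates. Kalantar and Kennedy \cite{KK2017} characterized C*-simplicity through the Furstenberg boundary, and Haagerup \cite{Haa2016} and Kennedy \cite{Ken2020} deduced that Powers' method applies to every C*-simple group. Kennedy also gave a criterion in terms of confined amenable subgroups, which Kawabe \cite{Kaw2017} extended to flows.

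Ozawa \cite[Theorem 14]{Oza2014} showed that a single C*-simple stabilizer in a minimal flow makes the crossed product simple, and raised the following question.

\begin{question*}[Ozawa]
If $\rC(X) \times_\lambda G$ is simple, must some point of $X$ have a C*-simple stabilizer?
\end{question*}

For countable $G$, Hartman and Kalantar \cite{HK2026} found a stabilizer with trivial amenable radical. The question was then settled by Bray and Kennedy \cite{BK2026}, who proved the theorem below and showed that it fails for uncountable groups. Boldrini obtained the theorem independently (see the introduction of \cite{Bol2026}).

\begin{thmintro} \label{thmintro:main}
For a minimal flow $X$ of a countable group $G$, the following conditions are equivalent:
\begin{enumerate}
\item $\rC(X) \times_\lambda G$ is simple;
\item $G_x$ is C*-simple for some $x \in X$;
\item $G_x$ is C*-simple for all $x$ in a comeager subset of $X$.
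\end{enumerate}
\end{thmintro}

The difficult implication is (1) $\Rightarrow$ (3). The proof in \cite{BK2026} combines the criteria of Kennedy and Kawabe with the theory of uniformly recurrent subgroups \cite{GW2015, LBMB2018}, and then transfers comeager sets from the space of subgroups back to $X$. Boldrini's proof for \'etale groupoids \cite{Bol2026} likewise uses Kennedy's criterion and the Furstenberg uniformly recurrent subgroup, together with the groupoid version of Kawabe's criterion from \cite{KKLRU2021}.

The proof given here needs none of these results, and it takes only textbook functional analysis for granted. The idea is already visible for a single group $H$. Let $a \in \bC[H]$ be self-adjoint, with non-negative coefficients and trace zero, and let $p$ be the infimum of the norms of the averages of its conjugates. There is an amenable subgroup $K \leq H$ such that all diagonal entries of $a$ on $\ell^2(H/K)$ are at least $p$. So $a - p1$ acts there by a matrix with non-negative entries. The norm of such a matrix is the top of its spectrum, which is at most $\|a\| - p$. If $H$ is C*-simple, then this norm equals $\|a - p1\|$, which the trace shows to be at least $p$. Hence
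\[
\|a\| \geq 2p.
\]
Applied to a nearly optimal average in place of $a$, this forces $p = 0$. The same argument can be localized to any open subset of a flow by multiplying by a function, and Theorem~\ref{thmintro:main} follows.

This inequality and its local form (Proposition~\ref{prop:doubling}) are the new ingredient. The others have precedents. Proposition~\ref{prop:subgroup} is a boundary argument in elementary form. It draws on the theory of irreducible affine flows \cite{Gla1976}, on the amenability of stabilizers in the Furstenberg boundary \cite{BKKO2017}, and on the method of moving a state to a point mass used in \cite{Haa2016, Ken2020}. States attached to amenable subgroups of stabilizers appear in \cite{Kaw2017, HK2026}. As in \cite{BK2026, Bol2026}, we carry one amenable subgroup along an orbit and use a category argument indexed by finite subsets of $G$. Ozawa's implication is reproved for completeness, by a standard argument in the style of \cite{AS1994}.

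Two sections follow. Section~\ref{sec:averages} concerns a single group, and bounds averages of conjugates in terms of an amenable subgroup. Section~\ref{sec:crossed} proves the local inequality and Theorem~\ref{thmintro:main}.

\subsection*{AI use statement}

The proof and the text of this manuscript were produced by an AI system.

\section{Averages of conjugates} \label{sec:averages}

Let $H$ be a discrete group. We write elements of $\bC[H] \subseteq \ca_\lambda(H)$ as finite sums $a = \sum_s a(s) \lambda_s$, and we denote the canonical faithful trace by $\tau$, so that $\tau(a) = a(e)$.

\begin{defn}
Let $\cP(H)$ be the set of self-adjoint $a \in \bC[H]$ with $a(s) \geq 0$ for all $s \in H$. For $a \in \cP(H)$, put
\[
D_H(a) = \operatorname{conv}\{\lambda_h a \lambda_h^* : h \in H\}, \qquad
p_H(a) = \inf \{ \|b\| : b \in D_H(a) \}.
\]
For a finite symmetric subset $F \subseteq H \setminus \{e\}$, put $a_F = \sum_{s \in F} \lambda_s \in \cP(H)$.
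\end{defn}

If $b \in D_H(a)$, then $b \in \cP(H)$ and $D_H(b) \subseteq D_H(a)$. Therefore $p_H(b) \geq p_H(a)$.

\begin{rem} \label{rem:positive}
Let $T$ be a bounded operator on $\ell^2(\Omega)$, for some set $\Omega$, whose matrix entries are non-negative. If the entries of an operator $S$ are dominated in absolute value by those of $T$, then $|\langle S\xi, \eta \rangle| \leq \langle T|\xi|, |\eta| \rangle$ for all $\xi, \eta \in \ell^2(\Omega)$. This gives two familiar facts.
\begin{enumerate}
\item[(a)] For every such $S$, $\|S\| \leq \|T\|$.
\item[(b)] If $T$ is self-adjoint, then $\|T\| = \sup_{\|\xi\| = 1} \langle T\xi, \xi \rangle = \max \operatorname{sp}(T)$.
\end{enumerate}
\end{rem}

The next lemma is Powers' argument \cite{Pow1975}.

\begin{lem} \label{lem:powers}
If $p_H(a_F) = 0$ for every finite symmetric subset $F \subseteq H \setminus \{e\}$, then $H$ is C*-simple.
\end{lem}

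\begin{proof}
Let $I$ be a non-zero ideal of $\ca_\lambda(H)$. Since $\tau$ is faithful, there is $d \in I$ with $\tau(d) = 1$. Choose $c \in \bC[H]$ with $c(e) = 0$ and $\|d - 1 - c\| < 1/2$. Let $F \subseteq H \setminus \{e\}$ be a finite symmetric set containing the support of $c$, and let $M = \max_s |c(s)|$. By hypothesis, some convex combination $\Phi$ of the maps $\operatorname{Ad} \lambda_h$ satisfies $M\|\Phi(a_F)\| < 1/2$. Remark~\ref{rem:positive}(a) gives $\|\Phi(c)\| < 1/2$. Hence $\|\Phi(d) - 1\| < 1$, and $\Phi(d) \in I$ is invertible.
\end{proof}

We will use the following standard observation twice. For an $H$-flow $Y$, $f \in \rC(Y)$ and $s \in H$, we write $(sf)(y) = f(s^{-1}y)$.

\begin{lem} \label{lem:point}
Let $Y$ be an $H$-flow and let $B$ be a unital C*-algebra. Let $\sigma : \rC(Y) \to B$ be a unital $*$-homomorphism, and let $(u_s)_{s \in H}$ be unitaries in $B$ with $u_s \sigma(f) u_s^* = \sigma(sf)$. If $\psi$ is a state on $B$ such that $\psi \circ \sigma$ is evaluation at $y \in Y$, then $\psi(\sigma(f) u_s) = f(y)\psi(u_s)$ for all $f$ and $s$, and $\psi(u_s) = 0$ whenever $sy \neq y$.
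\end{lem}

\begin{proof}
Since $\psi(\sigma(|f - f(y)|^2)) = 0$, the Cauchy--Schwarz inequality gives $\psi(\sigma(f) T) = f(y) \psi(T) = \psi(T \sigma(f))$ for all $T \in B$. In particular,
\[
f(y) \psi(u_s) = \psi(u_s \sigma(f)) = \psi(\sigma(sf) u_s) = f(s^{-1}y) \psi(u_s).
\]
If $sy \neq y$, choose $f$ with $f(y) \neq f(s^{-1}y)$.
\end{proof}

Recall that a Radon probability measure on a compact convex subset $Q$ of a locally convex space has a barycenter in $Q$, which depends affinely and continuously on the measure. If the barycenter is an extreme point $m$, then the measure is $\delta_m$ \cite[Section 1]{Phe2001}.

\begin{prop} \label{prop:subgroup}
Every discrete group $H$ has an amenable subgroup $K$ such that
\[
p_H(a) \leq \sum_{s \in K} a(s) \qquad \text{for all } a \in \cP(H).
\]
\end{prop}

\begin{proof}
Let $H$ act by left translation on the weak* compact convex set of means on $H$. By Zorn's lemma, there is a minimal non-empty closed convex invariant set $Q$ of means. Let $m$ be an extreme point of $Q$ and let $K$ be its stabilizer. If $R$ is a set of representatives for the cosets $Kh$, then $L \mapsto m(LR)$, for $L \subseteq K$, is a left invariant mean on $K$. So $K$ is amenable.

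Fix $a \in \cP(H)$ and put $p = p_H(a)$. By Remark~\ref{rem:positive}(b), $D_H(a)$ is disjoint from the open convex set $O$ of self-adjoint operators $T \in B(\ell^2(H))$ with $\max \operatorname{sp}(T) < p$. The Hahn--Banach theorem gives a non-zero real functional $\phi$ on the self-adjoint operators with $\sup \phi(O) \leq \inf \phi(D_H(a))$. Since $O$ is stable under subtracting positive operators, $\phi$ is positive, and we may take it to be a state. Since $t1 \in O$ for all $t < p$, it belongs to
\[
\Sigma = \{ \psi \text{ a state on } B(\ell^2(H)) : \psi(b) \geq p \text{ for all } b \in D_H(a) \}.
\]
Thus $\Sigma$ is non-empty. It is also weak* compact, convex and invariant under conjugation by $H$.

Define $\sigma : \rC(Q) \to B(\ell^2(H))$ by $\sigma(f) \delta_h = f(hm) \delta_h$, so that $\lambda_s \sigma(f) \lambda_s^* = \sigma(sf)$. For $\psi \in \Sigma$, let $\beta(\psi) \in Q$ be the barycenter of the probability measure $\psi \circ \sigma$. The map $\beta$ is continuous, affine and equivariant, so $\beta(\Sigma) = Q$ by the minimality of $Q$. Choose $\psi \in \Sigma$ with $\beta(\psi) = m$. As $m$ is extreme, $\psi \circ \sigma = \delta_m$. By Lemma~\ref{lem:point}, $\psi(\lambda_s) = 0$ for $s \notin K$, and therefore $p \leq \psi(a) \leq \sum_{s \in K} a(s)$.
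\end{proof}

\section{Stabilizers and crossed products} \label{sec:crossed}

Let $G$ be a discrete group, let $X$ be a $G$-flow and put $A = \rC(X) \times_\lambda G$. We recall some basic facts (see \cite[Sections 2.5, 2.6 and 4.1]{BO2008}). There is a faithful equivariant conditional expectation $E : A \to \rC(X)$ with $E(\lambda_g) = 0$ for $g \neq e$. For a subgroup $H \leq G$, the algebra $\ca_\lambda(H)$ embeds canonically in $A$, so the norm of an element of $\bC[H]$ can be computed in either algebra.

For $x \in X$, the algebra $A$ acts on $\ell^2(G)$ by $f \lambda_g \delta_t = f(gtx) \delta_{gt}$. If $H \leq G_x$, then compression to $\ell^2(H)$ is a unital completely positive $\ca_\lambda(H)$-bimodule map
\[
E_{x,H} : A \to \ca_\lambda(H), \qquad E_{x,H}(f \lambda_g) = f(x) 1_H(g) \lambda_g.
\]
If $K \leq G_x$ is amenable, then the trivial representation of $K$ extends to a character of $\ca_\lambda(K)$. Composing it with $E_{x,K}$ gives the state $f \lambda_g \mapsto f(x) 1_K(g)$ on $A$. The GNS representation of this state is
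\[
\pi_{x,K} : A \to B(\ell^2(G/K)), \qquad \pi_{x,K}(f \lambda_g) \delta_{tK} = f(gtx) \delta_{gtK}.
\]

Finally, let $G_x^\circ \leq G_x$ be the subgroup of elements that fix some neighborhood of $x$ pointwise. Note that $G_{gx}^\circ = g G_x^\circ g^{-1}$.

\begin{prop} \label{prop:doubling}
Suppose that $A$ is simple, and let $V \subseteq X$ be a non-empty open set. If $b \in \cP(G)$ satisfies $b(e) = 0$, and every element of its support fixes $V$ pointwise, then
\[
\|b\| \geq 2 \inf_{y \in V} p_{G_y^\circ}(b).
\]
\end{prop}

\begin{proof}
Denote the infimum by $r$, and note that $0 \leq r \leq \|b\|$. Choose $f \in \rC(X)$ vanishing outside $V$ with $f \geq 0$ and $\|f\| = 1$, and put
\[
c = f (b - r1) f.
\]
Then $c$ is self-adjoint, $c \leq (\|b\| - r)1$ and $E(c) = -rf^2$.

Fix any $x \in X$. Let $K$ be the amenable subgroup of $G_x^\circ$ provided by Proposition~\ref{prop:subgroup}, and let $\pi = \pi_{x,K}$. If $g \in G$ satisfies $gx \in V$, then $b' = \lambda_g^* b \lambda_g$ belongs to $\cP(G_x^\circ)$, and
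\[
\langle \pi(b) \delta_{gK}, \delta_{gK} \rangle = \sum_{s \in K} b'(s) \geq p_{G_x^\circ}(b') = p_{G_{gx}^\circ}(b) \geq r.
\]
The operator $\pi(f)$ is diagonal and positive, and it annihilates $\delta_{gK}$ when $gx \notin V$. Hence the diagonal entries of $\pi(c)$ are non-negative. So are its other entries, because $b$ has non-negative coefficients. Remark~\ref{rem:positive}(b) now gives
\begin{equation} \label{eq:bound}
\|\pi(c)\| = \max \operatorname{sp}(\pi(c)) \leq \|b\| - r.
\end{equation}
Since $A$ is simple, $\pi$ is isometric. Therefore $r = \|E(c)\| \leq \|c\| \leq \|b\| - r$.
\end{proof}

\begin{lem} \label{lem:nowhere-dense}
Suppose that $A$ is simple. For every finite symmetric subset $F \subseteq G \setminus \{e\}$ and every $\varepsilon > 0$, the set
\[
N_{F,\varepsilon} = \{ x \in X : F \subseteq G_x \text{ and } p_{G_x}(a_F) \geq \varepsilon \}
\]
is nowhere dense in $X$.
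\end{lem}

\begin{proof}
Suppose that the closure of $N_{F,\varepsilon}$ contains a non-empty open set $U$. Every element of $F$ fixes $U$ pointwise, so we can define
\[
r = \inf_{y \in U} p_{G_y^\circ}(a_F).
\]
Choose $z \in U$ and $b \in D_{G_z^\circ}(a_F)$ with $\|b\| < r + \varepsilon/2$. The average $b$ involves finitely many conjugating elements of $G_z^\circ$, and these all fix some open neighborhood $V \subseteq U$ of $z$ pointwise. For every $y \in V$ we then have $b \in D_{G_y^\circ}(a_F)$, and so $p_{G_y^\circ}(b) \geq p_{G_y^\circ}(a_F) \geq r$.

By Proposition~\ref{prop:doubling}, $2r \leq \|b\| < r + \varepsilon/2$. Thus $r < \varepsilon/2$, and $p_{G_y}(a_F) \leq \|b\| < \varepsilon$ for every $y \in V$. So $V$ is disjoint from $N_{F,\varepsilon}$, which contradicts $V \subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:main}]
(1) $\Rightarrow$ (3). Since $G$ is countable, there are only countably many sets $N_{F,1/n}$ with $n \geq 1$. Their union is meager by Lemma~\ref{lem:nowhere-dense}. If $x$ lies outside this union, then $p_{G_x}(a_F) = 0$ for every finite symmetric subset $F \subseteq G_x \setminus \{e\}$, so $G_x$ is C*-simple by Lemma~\ref{lem:powers}.

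(3) $\Rightarrow$ (2). This is the Baire category theorem.

(2) $\Rightarrow$ (1). Suppose that $G_x$ is C*-simple, and let $I$ be a proper closed ideal of $A$. By minimality, $I \cap \rC(X) = 0$, so evaluation at $x$ extends to a state $\psi$ on $A$ that vanishes on $I$. Lemma~\ref{lem:point} shows that $\psi = \psi \circ E_{x,G_x}$. Hence $E_{x,G_x}(I)$ is an ideal of $\ca_\lambda(G_x)$ that is annihilated by a state, and so it is zero. It follows that $E(d)(x) = \tau(E_{x,G_x}(d)) = 0$ for all $d \in I$. Since $E(I)$ is $G$-invariant and the orbit of $x$ is dense, $E(I) = 0$. Since $E$ is faithful, $I = 0$.
\end{proof}

\begin{rem}
Countability was used only to form the union of the sets $N_{F,1/n}$. When $X$ is a point, Lemma~\ref{lem:nowhere-dense} says that $p_G(a_F) = 0$ for all $F$ whenever $G$ is a C*-simple discrete group. So the argument also reproves the theorem of Haagerup and Kennedy that C*-simplicity implies Powers' averaging property.
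\end{rem}

\begin{rem}
The proof also applies to a flow $X$ of a countable group that is not minimal. It shows that the following are equivalent:
\begin{enumerate}
\item[(i)] every non-zero closed ideal of $A$ has non-zero intersection with $\rC(X)$;
\item[(ii)] the points with C*-simple stabilizer are dense;
\item[(iii)] the points with C*-simple stabilizer are comeager.
\end{enumerate}
Indeed, \eqref{eq:bound} holds for every $x \in X$. The direct sum of the corresponding representations is faithful on $\rC(X)$, and hence isometric on $A$ if (i) holds. This is all that Proposition~\ref{prop:doubling} requires, so (i) implies (iii), which implies (ii). Finally, if $I \cap \rC(X) = 0$, then the proof of (2) $\Rightarrow$ (1) shows that $E(I)$ vanishes at every point with C*-simple stabilizer. So (ii) implies (i).
\end{rem}

\end{document}
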